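# Counterion condensation in three dimensions: Manning's threshold, limiting laws and critical behavior at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a charged rod in a cylindrical cell filled with hard ions of finitely many valences, in thermal equilibrium. Manning and Oosawa predicted that at infinite dilution, counterions condense on the rod until its net charge falls to a threshold that does not depend on the sizes of the rod and the ions. We prove this for the three-dimensional Gibbs measure, with no weak coupling assumption. We show that the remaining ions obey the Poisson–Boltzmann equation for the reduced charge, and we obtain Manning's limiting law for the osmotic coefficient, averaged over any fixed dilution factor. For point counterions without salt, we prove that the Poisson–Boltzmann density is asymptotically exact below the threshold and near it. This determines the critical exponents and amplitudes of the localization of the ions at every coupling.

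## 1. Introduction and statement of results

Consider the cell $\Omega_R=\{r<R\}\subset\mathbb R^2\times(\mathbb R/L\mathbb Z)$, where $r$ is the distance from the axis and $z$ is the coordinate along it. The rod $\{r\le a\}$ carries a uniform surface charge, equal to $-\xi<0$ per unit length. There are finitely many species of ions. Species $\alpha$ consists of $\lambda_\alpha L$ uniformly charged hard balls, each of radius $d_\alpha>0$ and charge $q_\alpha$. The $q_\alpha$ are distinct and nonzero, may have either sign, and satisfy the neutrality condition
$$\sum_\alpha q_\alpha\lambda_\alpha=\xi .$$
Let $N$ be the total number of ions. A configuration is *admissible* if the balls are disjoint and lie in $\{a<r<R\}$.

The wall of the cell is grounded. Thus the energy of a charge distribution $\sigma$ is
$$\mathcal E(\sigma)=\frac1{8\pi}\int_{\Omega_R}|\nabla U|^2,\qquad -\Delta U=4\pi\sigma\ \text{ in }\Omega_R,\qquad U=0\ \text{ on }\{r=R\}.$$
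Let $\mu$ be the total charge distribution of the rod and the ions. The Gibbs measure on admissible configurations is
$$\mathbb P(dx)=\frac1{Z(R)}\,e^{-\mathcal E(\mu)}L^{-N}dx_1\cdots dx_N .\tag{1.1}$$
The unit of energy is $k_BT$ and the unit of length is the Bjerrum length, so $\xi$ is the Manning parameter. Small values of $a$ and $d_\alpha$ correspond to strong coupling.

We fix $a,d_\alpha,q_\alpha,\lambda_\alpha$ and let $R\to\infty$. This is the limit of infinite dilution at fixed composition. We always assume that $L\ge R$ and that the $\lambda_\alpha L$ are integers. All estimates are uniform in $L$, so one may let $L\to\infty$ first.

Let $\xi_*$ be the minimizer of the strictly convex function
$$\Pi(Q)=Q^2+2\sum_\alpha\lambda_\alpha(1-q_\alpha Q)_+ .$$
Since $\Pi'(0)=-2\xi$, we have $\xi_*>0$. The condition for a minimum gives unique numbers $f_\alpha\in[0,\lambda_\alpha]$ such that
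$$f_\alpha=\lambda_\alpha\ \text{ if } q_\alpha\xi_*<1,\qquad f_\alpha=0\ \text{ if } q_\alpha\xi_*>1,\qquad \sum_\alpha q_\alpha f_\alpha=\xi_* .\tag{1.2}$$
Consequently,
$$\Pi_*\equiv\Pi(\xi_*)=2\sum_\alpha f_\alpha-\xi_*^2 .\tag{1.3}$$
In the theory of Manning [10] and Oosawa [13], $f_\alpha$ is the amount of species $\alpha$ that remains free, and $\xi_*$ is the net charge of the rod and its condensed layer. Our first result shows that this prediction is correct. Let $L\nu_\alpha(r)$ be the number of ions of species $\alpha$ whose centers are farther than $r$ from the axis.

**Theorem 1.** *There is a constant $C$ such that for all large $R$, all $\alpha$ and all $r\in(a,R)$,*
$$\mathbb E\,(\nu_\alpha(r)-f_\alpha)^2\le\frac{C}{\min\{\log(r/a),\ \log(R/r)\}} .$$

Thus $\lambda_\alpha-f_\alpha$ ions per unit length stay at a distance of order one from the rod, and $f_\alpha$ escape to a distance of order $R$. The next result describes the ions that escape.

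**Theorem 2.** *There is a radial solution $\psi$ of the Poisson–Boltzmann problem*
$$\begin{aligned}&-\Delta\psi=4\pi\sum_\alpha q_\alpha\rho_\alpha-4\pi\xi_*\delta_0\ \text{ in the unit disk},\qquad \partial_r\psi=0\ \text{ on its boundary};\\ &\rho_\alpha=A_\alpha e^{-q_\alpha\psi},\qquad \int\rho_\alpha=f_\alpha,\end{aligned}\tag{1.4}$$
*with constants $A_\alpha\ge0$, which has the following property. For each $y\in(0,1)$ and $\eta>0$ there is a $c>0$ such that for large $R$,*
$$\mathbb P\Big(\Big|\nu_\alpha(yR)-\int_{y<|x|<1}\rho_\alpha\Big|>\eta\Big)\le e^{-cL}.$$
*The function $\psi$ is characterized in Lemma 2. It does not depend on $a$ or on the $d_\alpha$.*

The osmotic coefficient is the ratio of the pressure on the wall to the ideal gas pressure, that is, $(2N)^{-1}\partial\log Z/\partial\log R$. We determine its average over any fixed range of $\log R$.

**Theorem 3.** *For each $\tau\in(1,2]$, uniformly in $L\ge\tau R$,*
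$$\lim_{R\to\infty}\frac{\log Z(\tau R)-\log Z(R)}{2N\log\tau}=\phi\equiv\frac{\sum_\alpha f_\alpha-\frac12\xi_*^2}{\sum_\alpha\lambda_\alpha}.$$

**Example 1.** Let the charges be $\pm1$, with $\lambda_-=\xi/X$ and $\lambda_+=\xi+\xi/X$. Then $\xi_*=\min(\xi,1)$, and the condensed ions neutralize a fraction $(1-1/\xi)_+$ of the rod. Theorem 3 gives
$$\phi=1-\frac{\xi X}{2(X+2)}\ \text{ for }\xi\le1,\qquad \phi=\frac{2+X/(2\xi)}{X+2}\ \text{ for }\xi\ge1 .$$
These are the limiting laws of [10]. Without salt the two values are $1-\xi/2$ and $1/(2\xi)$.

**Example 2.** Let the charges be $1$ and $2$, so that $\xi=\lambda_1+2\lambda_2$, and let $\xi>\frac12$. If $\lambda_1<\frac12$, then some of the divalent ions condense and $\xi_*=\frac12$. If $\frac12\le\lambda_1\le1$, then all of them condense and $\xi_*=\lambda_1$. If $\lambda_1>1$, then monovalent ions condense as well and $\xi_*=1$.

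We now turn to the behavior near the threshold. Here we use the model in which that question was raised: $N=\xi L$ unit point charges in $\{a<r<R\}$, with no salt and no conducting wall. The Gibbs density is proportional to
$$\exp\Big(-\sum_{i<j}g(x_i-x_j)\Big)\prod_i r_i^{-2\xi}.\tag{1.5}$$
Here $g$ is the periodic Coulomb potential, so that $-\Delta g=4\pi\delta_0$ on $\mathbb R^2\times(\mathbb R/L\mathbb Z)$ and $g=-\frac2L\log r+O(1)$ as $r\to\infty$. The coupling parameter is $\xi/a$.

Throughout the paper we write
$$s=\log(r/a),\qquad D=\log(R/a).$$
Let $\rho$ be the mean density of ions under (1.5), and let $n(s)=2\pi r^2\rho$. Its Poisson–Boltzmann approximation is the solution of
$$(\log n_{PB})''=2n_{PB}\ \text{ on }[0,D],\qquad(\log n_{PB})'(0)=2-2\xi,\qquad(\log n_{PB})'(D)=2 .\tag{1.6}$$

**Theorem 4.** *Fix $a>0$, and let $\xi$ range over a compact subset of $(0,\infty)$. There is a constant $C$ such that for the model (1.5), for all large $R$ and all $L\ge R$,*
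$$\sup_{0\le s\le D}\Big|\log\frac{n(s)}{n_{PB}(s)}\Big|\le C\Big((\xi-1)_++\frac1D\Big)^{2/3}.$$

**Remark.** The order parameters of the transition are $S_j=\mathbb E(a/r_1)^j=\xi^{-1}\int_0^De^{-js}n\,ds$, for $j\ge1$. Problem (1.6) was solved explicitly in [1] and [4]. For $\xi>1$, one has $n_{PB}(s)\to(s+(\xi-1)^{-1})^{-2}$ as $D\to\infty$. For $\xi=1$, one has $n_{PB}=\beta^2/\cos^2\beta s$, where $\beta$ is the smallest positive root of $\beta\tan\beta D=1$. Therefore Theorem 4 gives, at every coupling,
$$S_j\sim\frac{(\xi-1)^2}{j}\ \text{ as $R\to\infty$ and then $\xi\downarrow1$},\qquad S_j\sim\frac{\pi^2}{4jD^2}\ \text{ as $R\to\infty$ at $\xi=1$}.$$
The first relation holds for both the upper and the lower limit in $R$.

We now discuss earlier work. Condensation is well understood once the Poisson–Boltzmann equation is assumed. Le Bret and Zimm [7] deduced it from the solution in [1], [4], and Tracy and Widom [18] treated the equation with salt. The reduction of $\xi$ to $\xi_*$ in (1.4) corresponds to Vázquez's theorem [19] that a planar equation with exponential absorption admits only point masses up to a critical size.

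Kennedy [6] derived the Poisson–Boltzmann equation from a Gibbs measure in the limit of weak coupling. That limit does not apply here. The condensed layer keeps a density of order one as $R\to\infty$, and simulations show large deviations from the mean field profile in it [3].

Beyond mean field theory, Ramanathan and Woodbury [15] obtained condensation from a formal asymptotic analysis of the equations for the correlation functions. For logarithmic charges around a disk in two dimensions, see [2] and [9]. In three dimensions, Naji and Netz [11] simulated (1.5) and concluded that the threshold and the two exponents in the above remark do not depend on the coupling. We know of no earlier proof of the threshold, the limiting laws or the exponents for the three-dimensional Gibbs measure at fixed coupling.

Some problems remain open. Theorem 3 concerns an averaged pressure, and we have not proved convergence of the derivative itself. Our proofs of Theorems 2 and 3 use the grounded wall. We also do not treat a rod in an infinite reservoir of salt, where $R\to\infty$ before the salt concentration tends to zero.

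Theorem 1 is proved in section two, by dominating the Gibbs measure by a product measure. Theorems 2 and 3 are proved in section three. There we cut the cell along a well-chosen cylinder, so that the unknown free energy of the condensed layer cancels. Theorem 4 is proved in section four, using a convexity estimate for the density and a supersolution that blows up at the boundary.

## 2. Proof of Theorem 1

We write $C,c$ for positive constants independent of $R$ and $L$, and put $d=\max d_\alpha$. Ion $i$ has charge $q_i$, radius $d_i$ and coordinates $r_i,s_i$. Let $\omega_i^x$ be its charge distribution when it is centered at $x$, and let $\gamma_i=3q_i^2/(5d_i)$ be its self-energy in $\mathbb R^3$.

The Green's function of the infinite cylinder of radius $R$ is at most $|x-x'|^{-1}$, and is at most $CR^{-1}e^{-|z-z'|/R}$ when $|z-z'|\ge R/2$. Summing over periodic images gives
$$\mathcal E(\omega_i^x)\le\gamma_i+C/R .\tag{2.1}$$

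The quantity $\|\sigma\|=\mathcal E(\sigma)^{1/2}$ is a Hilbert norm, and
$$\|\sigma\|=\sqrt{2\pi}\,\sup\Big\{\int\varphi\,d\sigma:\ \varphi\in H_0^1(\Omega_R),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.\tag{2.2}$$
By the Poincaré inequality, $\|\sigma\|\le CR\|\sigma\|_{L^2}$.

Let $\bar\sigma$ be the average of $\sigma$ over rotations about the axis and translations along it, and let $\tilde\sigma=\sigma-\bar\sigma$. We use the same notation for potentials. Averaging is an orthogonal projection, so $\mathcal E(\sigma)=\mathcal E(\bar\sigma)+\mathcal E(\tilde\sigma)$.

Let $\hat Q$ be the ionic charge per unit length outside radius $r$, and let $Q=\sum q_\alpha\nu_\alpha$. These functions are bounded, and they differ only through the balls that meet the cylinder of radius $r$. By neutrality and Gauss's law,
$$\mathcal E(\bar\mu)=L\int_0^D\hat Q^2\,ds,\qquad\text{and}\qquad\int_{r'}^R|\hat Q^2-Q^2|\,\frac{dr}r\le\frac C{r'}\quad(r'\ge a).\tag{2.3}$$

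We begin with a lower bound on the weight gained by adding a dilute cloud of hard ions.

**Lemma 1.** *Let $\sigma$ have finite energy, and let $J$ be a set of ions. For $i\in J$, let $p_i$ be a probability density on $\{r\le R-d\}$ such that $A^{-1}\le LR^2p_i\le A$ wherever $p_i\neq0$. Put $\sigma'=\sigma+\sum_J\int\omega_i^xp_i(x)dx$. Then for $R$ large, depending on $A$,*
$$\log\int e^{-\mathcal E(\sigma+\sum_J\omega_i^{x_i})}\prod_J\frac{dx_i}L\ \ge\ -\Big(1+\frac1R\Big)\mathcal E(\sigma')-\sum_J\Big(\gamma_i+\int p_i\log(Lp_i)\Big)-\frac{C_AL}R .$$
*The integral is over the positions for which all $p_i(x_i)>0$ and the balls indexed by $J$ are disjoint.*

**Proof.** Place the ions one at a time. Give ion $i$ the density $p_i'$ obtained by conditioning $p_i$ on being at least $2d$ away from the earlier centers. The excluded set has volume at most $CL$, so its $p_i$-measure is at most $C_A/R^2$. Hence
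$$\|p_i'-p_i\|_{L^2}\le\frac{C_A}{R^2\sqrt L},\qquad\int p_i'\log(Lp_i')\le\int p_i\log(Lp_i)+\frac{C_A}{R^2}.$$
The resulting random charge is $\sigma'+\sigma_1+\sigma_2$, where
$$\sigma_1=\sum_J\Big(\omega_i^{x_i}-\int\omega_i^xp_i'\,dx\Big),\qquad\sigma_2=\sum_J\int\omega_i^x(p_i'-p_i)\,dx .$$
Since $\sigma_1$ is a sum of martingale differences, (2.1) shows that the mean of $\|\sigma'+\sigma_1\|^2$ is at most $\mathcal E(\sigma')+\sum_J\gamma_i+CL/R$. The Poincaré inequality gives $\|\sigma_2\|\le C_A\sqrt L/R$. Also,
$$\|\sigma'+\sigma_1+\sigma_2\|^2\le(1+R^{-1})\|\sigma'+\sigma_1\|^2+(1+R)\|\sigma_2\|^2 .$$
The lemma now follows from Jensen's inequality, applied to the law of this placement. $\square$

Define
$$\mathcal V=\mathcal E(\tilde\mu)+L\sum_\alpha\int_0^D(\nu_\alpha-f_\alpha)^2\,ds .$$

**Proposition 1.** *There is a probability measure $\mathbb P_0$, under which the centers are independent and have densities at most $C/(Lr^2)$, such that for large $R$,*
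$$d\mathbb P\le e^{CL-c\mathcal V}\,d\mathbb P_0 .\tag{2.4}$$

**Proof.** We first show that
$$\log Z(R)\ge L\Pi_*D-CL .\tag{2.5}$$
Let $M_\alpha=\lfloor(\lambda_\alpha-f_\alpha)L\rfloor$. For each $\alpha$ with $\lambda_\alpha>f_\alpha$, choose $M_\alpha$ balls of radius $2d$ centered at the heights $jL/M_\alpha$. A unit interval contains boundedly many of these heights. Thus all these balls can be chosen disjoint and inside $\{a<r<C\}$. Assign the first $M_\alpha$ ions of species $\alpha$ to its balls in any order, with each ion's center within $d$ of the center of its ball. These placements have total weight
$$\prod_\alpha M_\alpha!\,\big(4\pi d^3/(3L)\big)^{M_\alpha}\ge e^{-CL}.$$

Let $\sigma$ consist of the rod and these ions. From each ion, subtract the same charge spread uniformly over the adjacent piece of the rod of length $L/M_\alpha$. The total subtracted charge is invariant under rotations and translations, so it does not affect $\tilde\sigma$. Each difference is neutral, has bounded density, and is supported in a cylinder of bounded size. These cylinders have bounded overlap. The Poincaré inequality on each of them, together with (2.2), gives $\mathcal E(\tilde\sigma)\le CL$.

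Apply Lemma 1 to the remaining ions, with $p_i$ uniform on $\{R/3<r<R/2\}$. For $\sigma'$ we have $\hat Q=\xi_*+O(1/L)$ when $C<r<R/3-d$. Hence $\mathcal E(\sigma')\le L\xi_*^2D+CL$. Furthermore, $-\sum_J\int p_i\log(Lp_i)\ge2LD\sum f_\alpha-CL$. In light of (1.3), this proves (2.5).

We now bound the Boltzmann weight from above. Let $b(s)=(1+\min(s,D-s))^{1/3}-1$, so that $b(0)=b(D)=0$ and $\int_0^Db'^2\le C$. We have
$$Q^2\ge\tfrac12(Q-\xi_*)^2+(Q-\xi_*)b'-\tfrac12b'^2+2\xi_*Q-\xi_*^2 .$$
If $\varphi(0)=0$, then $L\int_0^DQ\varphi'\,ds=\sum_iq_i\varphi(s_i)$. Using this with (2.3), we obtain
$$\mathcal E(\bar\mu)\ge\frac L2\int_0^D(Q-\xi_*)^2ds+\sum_iq_i\big(2\xi_*s_i+b(s_i)\big)-L\xi_*^2D-CL .\tag{2.6}$$

Put $\theta_\alpha=2(1-q_\alpha\xi_*)$. Let $\ell_\alpha(s)=D-s$ if $\theta_\alpha>0$, and let $\ell_\alpha(s)=s$ otherwise. The function
$$w_\alpha=\exp\big(-\tfrac12|\theta_\alpha|\ell_\alpha-q_\alpha b\big)$$
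satisfies $w_\alpha\le C$ and $c\le\int_0^Dw_\alpha\le C$. For $\theta_\alpha\ne0$ this follows from $b\le(1+\ell_\alpha)^{1/3}$. For $\theta_\alpha=0$ it follows from $q_\alpha>0$.

Under $\mathbb P_0$, let $s_i$ have density proportional to the $w_\alpha$ of its species, and let the other two coordinates be uniform. The measure $dx/L$ projects to $2\pi a^2e^{2s}ds$, and $\xi_*^2+\sum\lambda_\alpha(\theta_\alpha)_+=\Pi_*$. Thus (2.6) gives
$$e^{-\mathcal E(\mu)}L^{-N}dx\le\exp\Big(L\Pi_*D+CL-\mathcal E(\tilde\mu)-\frac L2\int_0^D(Q-\xi_*)^2-\frac12\sum_i|\theta_i|\ell_i(s_i)\Big)d\mathbb P_0 .$$

If $\theta_\alpha\ne0$, then by (1.2) the sum of $\ell_\alpha(s_i)$ over species $\alpha$ equals $L\int_0^D|\nu_\alpha-f_\alpha|$. At most one species has $\theta_\alpha=0$, and it is controlled through the identity $Q-\xi_*=\sum q_\alpha(\nu_\alpha-f_\alpha)$. Hence the last three terms in the exponent add up to at most $-c\mathcal V$. Together with (2.5), this proves (2.4). $\square$

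We now give the proof of Theorem 1. By (2.4) and Jensen's inequality, $\mathbb E\mathcal V\le CL$. Since $\nu_\alpha$ is nonincreasing,
$$(\nu_\alpha(r)-f_\alpha)^2\min(s,D-s)\le\int_0^D(\nu_\alpha-f_\alpha)^2\le\mathcal V/L .$$
Taking expectations completes the proof. $\square$

## 3. Proof of Theorems 2 and 3

We first construct $\psi$, as a function of $t=\log|x|\le0$.

**Lemma 2.** *The functional*
$$\frac14\int_{-\infty}^0\chi'^2\,dt+\sum_{\alpha:\,f_\alpha>0}f_\alpha\log\int_{-\infty}^0e^{\theta_\alpha t-q_\alpha\chi}\,dt$$
*has a unique minimizer among functions with $\chi(0)=0$ and $\chi'\in L^2$. Put $\psi=2\xi_*t+\chi$, and let $n_\alpha$ be the multiple of $e^{2t-q_\alpha\psi}$ whose integral over $(-\infty,0)$ is $f_\alpha$. Then*
$$\psi'(t)=2\sum_\alpha q_\alpha\int_t^0n_\alpha,\qquad\text{and}\qquad\int_{-\infty}^{-T}n_\alpha=o(T^{-1/2})\ \text{ as }T\to\infty.\tag{3.1}$$
*In particular, (1.4) holds with $\rho_\alpha=n_\alpha/(2\pi|x|^2)$.*

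**Proof.** The functional is strictly convex, and it is lower semicontinuous by Fatou's lemma. Restricting the integrals in the sum to $[-1,0]$ shows that it is coercive. If $f_\alpha>0$, then either $\theta_\alpha>0$, or $\theta_\alpha=0$ and $q_\alpha>0$. Hence the functional is finite at $(1-t)^{1/3}-1$. So there is a unique minimizer.

Variations whose derivatives are bounded and compactly supported give
$$\chi'(t)=-2\sum_\alpha q_\alpha\int_{-\infty}^tn_\alpha .$$
By (1.2), this is the first part of (3.1).

Since $|\chi(t)|\le C|t|^{1/2}$, the integral $\int_{-\infty}^tn_\alpha$ decays exponentially when $\theta_\alpha>0$. It vanishes when $\theta_\alpha<0$. For a species with $\theta_\alpha=0$, it is therefore square integrable, because $\chi'$ is. Being monotone, it is then $o(|t|^{-1/2})$. $\square$

We will compare the cells of radii $R$ and $R'$, where $R/2\le R'\le2R$ and $L\ge\max(R,R')$. Write $\mathcal E'$ for the energy in $\Omega_{R'}$, and let $K$ be a large number. In this section, $\varepsilon$ denotes a deterministic error, which may change from line to line, such that
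$$\lim_{K\to\infty}\limsup_{R\to\infty}\varepsilon=0,$$
uniformly in all other variables.

Consider an integer $r_0$ with $T\equiv\log(R/r_0)\in[K,K^2+1]$. Given a configuration, let $J=\{i:r_i>r_0\}$ be the set of *outer* ions, and put $m_\alpha=\nu_\alpha(r_0)$. Let $\sigma$ be the charge of the rod and the other ions, which we call *inner*. Define $\mathcal G(r_0)$ to be the event that
$$T\sum_\alpha(m_\alpha-f_\alpha)^2\le\varepsilon,\qquad\mathcal E'(\tilde\sigma)\le CL,\tag{3.2}$$
and
$$\mathcal E(\tilde\mu)\ge\mathcal E'(\tilde\sigma)+\sum_J\gamma_i-\varepsilon L .\tag{3.3}$$

**Proposition 2.** *The constant $C$ and the error $\varepsilon$ can be chosen so that for large $K$, and for $R$ large depending on $K$,*
$$\mathbb P\Big(\bigcup_{r_0}\mathcal G(r_0)\Big)\ge1-3e^{-L}.$$

**Proof.** We first discard three events. By (2.4), we have $\mathcal V\le CL$ outside an event of probability at most $e^{-L}$.

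Next, under $\mathbb P_0$, a given center lies in a slab $\{|r-j|\le3K\}$, with $j\ge\sqrt R$ an integer, with probability at most $CK/\sqrt R$. By (2.4), the $\mathbb P$-probability that some such slab contains more than $L/K$ centers is at most
$$2R\,e^{CL}\,2^N(CK/\sqrt R)^{L/K}\le e^{-L}.$$

Finally, suppose that more than $L/K$ centers in $\{r\ge\sqrt R\}$ have another center within distance $2K$. In an admissible configuration, each center has at most $CK^3$ such neighbors. So at least $cL/K^4$ centers in $\{r\ge\sqrt R/2\}$ have such a neighbor with a smaller label. Under $\mathbb P_0$, given the earlier centers, this happens to a given ion with probability at most $CK^3/R$. As before, the event has $\mathbb P$-probability at most $e^{-L}$.

Fix a configuration outside these three events. We choose the cut by a mean value argument, as is done in the screening constructions for Coulomb gases (see [16]). Let
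$$\mathcal D(r')=r'\int_{\{r=r'\}}|\nabla\tilde U|^2\,dS+L\sum_\alpha(\nu_\alpha(r')-f_\alpha)^2+r'\,\#\{i:|r_i-r'|\le d+1\}.$$
Then $\int_a^R\mathcal D(r)\,dr/r\le CL$. Since $\int_K^{K^2}dT/T=\log K$, there is a radius $\hat r$ with $\log(R/\hat r)\in[K,K^2]$ such that, for $r_0=\lfloor\hat r\rfloor$,
$$T\,\mathcal D(\hat r)\le CL/\log K .\tag{3.4}$$
In particular, $|\nu_\alpha(r_0)-\nu_\alpha(\hat r)|\le C/\hat r$, and the first part of (3.2) follows.

For $\varphi\in H_0^1(\Omega_{R'})$, the Cauchy–Schwarz inequality along radii gives
$$\int_{\{r=r'\}}\varphi^2\,dS\le r'\log(R'/r')\,\|\nabla\varphi\|_{L^2}^2 .\tag{3.5}$$
By Green's formula,
$$4\pi\int_{\{r<\hat r\}}\varphi\,d\tilde\mu=\int_{\{r<\hat r\}}\nabla\varphi\cdot\nabla\tilde U-\int_{\{r=\hat r\}}\varphi\,\partial_r\tilde U\,dS .$$
By (3.5), the surface term is at most $C(T\mathcal D(\hat r))^{1/2}\|\nabla\varphi\|_{L^2}$ in absolute value.

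The difference $\tilde\sigma-\tilde\mu1_{\{r<\hat r\}}$ is supported in $\{|r-\hat r|\le2d+1\}$, and its squared $L^2$ norm is at most $C\mathcal D(\hat r)/\hat r$. By (3.5), its pairing with $\varphi$ obeys the same bound as the surface term. Thus (2.2) gives
$$\mathcal E'(\tilde\sigma)^{1/2}\le\Big(\frac1{8\pi}\int_{\{r<\hat r\}}|\nabla\tilde U|^2\Big)^{1/2}+C\big(T\mathcal D(\hat r)\big)^{1/2}.$$
Squaring, and using (3.4) and $\mathcal V\le CL$, we obtain
$$\mathcal E'(\tilde\sigma)\le\frac1{8\pi}\int_{\{r<\hat r\}}|\nabla\tilde U|^2+\frac{CL}{\sqrt{\log K}} .\tag{3.6}$$
This proves the second part of (3.2).

It remains to account for the self-energy of the outer ions. For all but $CL/K$ of them, there is no other center within distance $2K$, and the ball $B(x_i,K)$ lies in $\{\hat r<r<R\}$. These balls are disjoint, and each contains no charge other than its own ion. Gauss's law and the Cauchy–Schwarz inequality on the spheres centered at $x_i$ give
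$$\frac1{8\pi}\int_{B(x_i,K)}|\nabla U|^2\ge\gamma_i-\frac{q_i^2}{2K}.$$
On these balls $|\nabla\bar U|\le C/\hat r$, which tends to zero as $R\to\infty$. Therefore
$$\frac1{8\pi}\int_{\{r>\hat r\}}|\nabla\tilde U|^2\ge\sum_J\gamma_i-\frac{CL}K .$$
Combining this with (3.6) proves (3.3). $\square$

We now give the proof of Theorems 2 and 3. Fix $r_0$, the set $J$ and an admissible inner configuration $Y$, such that (3.2) holds. By neutrality, $\hat Q(r)$ depends only on $Y$ when $r<r_0-d$. Put
$$W(Y)=\mathcal E'(\tilde\sigma)+L\int_a^{r_0-d}\hat Q^2\,\frac{dr}r+\sum_J\gamma_i .$$
For $\varrho\in\{R,R'\}$, let $T_\varrho=\log(\varrho/r_0)$ and
$$\Phi(\varrho)=\frac14\int_{-T_\varrho}^0\psi'^2+\sum_\alpha m_\alpha\Big[q_\alpha\psi(-T_\varrho)+\log\Big(2\pi\varrho^2\int_{-T_\varrho}^0e^{2t-q_\alpha\psi}dt\Big)\Big].$$
By (3.1), $\psi'$ is bounded and $\psi'(-\infty)=2\xi_*$. The ratio of the last integrals for $\varrho=R'$ and $\varrho=R$ is bounded above and below, and it tends to one as $K\to\infty$ if $f_\alpha>0$. Hence (3.2), (1.2) and (1.3) give
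$$\big|\Phi(R')-\Phi(R)-\Pi_*\log(R'/R)\big|\le\varepsilon .\tag{3.7}$$

We first integrate out the outer ions in $\Omega_R$. With $t=\log(r/R)$, we have the identity
$$L\int_{-T}^0Q^2=L\int_{-T}^0\big(Q-\tfrac12\psi'\big)^2+\sum_Jq_i\big(\psi(t_i)-\psi(-T)\big)-\frac L4\int_{-T}^0\psi'^2 .\tag{3.8}$$
Let $\mathbb Q$ be the law under which $Y$ is fixed and the outer centers are independent, with densities proportional to $e^{-q_i\psi(t)}$ on $\{r_0<r<R\}$. Use (3.3), (2.3) and (3.8), and drop both the square on the right side of (3.8) and the hard core constraint. For any event $B$, this gives
$$\int1_{B\cap\mathcal G(r_0)}\,e^{-\mathcal E(\mu)}\prod_J\frac{dx_i}L\le e^{-W(Y)+L\Phi(R)+\varepsilon L}\,\mathbb Q(B).\tag{3.9}$$

We now put the same outer ions into $\Omega_{R'}$. Let $t=\log(r/R')$ and $T'=T_{R'}$. Apply Lemma 1 in $\Omega_{R'}$, with $p_i$ proportional to $e^{-q_i\psi(t)}$ on $\{r_0+2d<r<R'-d\}$. The constant $A$ depends only on $K$, and all the resulting configurations are admissible.

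Since the $p_i$ are radial, the nonradial part of $\sigma'$ is $\tilde\sigma$. Up to an error that vanishes as $R\to\infty$, the function $\hat Q$ of $\sigma'$ is given on $(-T',0)$ by
$$Q_1(t)=\sum_\alpha q_\alpha m_\alpha\,\frac{\int_t^0e^{2t'-q_\alpha\psi(t')}dt'}{\int_{-T'}^0e^{2t'-q_\alpha\psi(t')}dt'} .$$
By (3.1) and (3.2),
$$\int_{-T'}^0\big(Q_1-\tfrac12\psi'\big)^2\le CT'\sum_\alpha\Big(m_\alpha-\int_{-T'}^0n_\alpha\Big)^2\le\varepsilon .\tag{3.10}$$

Expand $L\int Q_1^2$ as in (3.8), with $\psi(t_i)$ replaced by its mean. These means cancel the terms containing $\psi$ in $\sum_J\int p_i\log(Lp_i)$, and we obtain
$$\mathcal E'(\sigma')+\sum_J\Big(\gamma_i+\int p_i\log(Lp_i)\Big)\le W(Y)-L\Phi(R')+\varepsilon L .$$
Since $\mathcal E'(\sigma')\le CLD$, the factor $1+1/R'$ in Lemma 1 costs only $\varepsilon L$. Thus, integrating over admissible positions in $\Omega_{R'}$,
$$\int e^{-\mathcal E'(\mu)}\prod_J\frac{dx_i}L\ge e^{-W(Y)+L\Phi(R')-\varepsilon L}.\tag{3.11}$$

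The term $W(Y)$ cancels between (3.9) and (3.11). Integrate over $Y$ and sum over $J$. For fixed $r_0$, a configuration in $\Omega_{R'}$ determines $J$ and $Y$, so the left sides of (3.11) add up to at most $Z(R')$. There are at most $R\le L$ values of $r_0$. Using (3.7), we conclude that
$$\mathbb P\Big(B\cap\bigcup_{r_0}\mathcal G(r_0)\Big)\le\frac{Z(R')}{Z(R)}\Big(\frac R{R'}\Big)^{L\Pi_*}e^{\varepsilon L}\,\sup\mathbb Q(B),\tag{3.12}$$
where the supremum is over all $r_0,J,Y$ satisfying (3.2).

Take $B$ to be the whole space. By Proposition 2,
$$\log Z(R')-\log Z(R)\ge L\Pi_*\log(R'/R)-\varepsilon L .$$
Exchanging $R$ and $R'$ gives the reverse inequality. Letting $R\to\infty$ and then $K\to\infty$ proves Theorem 3.

Now take $R'=R$, and let $B$ be the event in Theorem 2. For large $K$ we have $r_0<yR$. By (3.10), the $\mathbb Q$-mean of $\nu_\alpha(yR)$ is within $\varepsilon$ of $\int_{\log y}^0n_\alpha$. Once $\varepsilon<\eta/2$, Hoeffding's inequality gives $\mathbb Q(B)\le2e^{-c\eta^2L}$, with $c$ independent of $K$. Fix $K$ so large that the error in (3.12) is less than $c\eta^2/2$ for large $R$. Theorem 2 then follows from (3.12) and Proposition 2. $\square$

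## 4. Proof of Theorem 4

In this section we work with the model (1.5). By scaling, the additive constant in $g$ can be chosen so that
$$\big|g(x)-|x|^{-1}\big|\le C/L\quad\text{for } r\le2L,\ |z|\le L/2.\tag{4.1}$$
Let $U(x)=\sum_{j\ge2}g(x-x_j)$. Define $e^{u(x)}$ to be the integral of $e^{-U(x)}$ against the weight (1.5) of the ions $x_2,\dots,x_N$. This is defined for every $x$, including points inside the rod and outside the cell. The function $u$ is continuous and depends only on $r$. In the cell, $\rho$ is a constant multiple of $r^{-2\xi}e^u$.

For $x$ in the cell, let $\mathbb E_x$ denote expectation given $x_1=x$. Then $e^{u(y)-u(x)}=\mathbb E_xe^{U(x)-U(y)}$, so by Jensen's inequality,
$$u(y)\ge u(x)+\mathbb E_x\big(U(x)-U(y)\big).\tag{4.2}$$
The same holds for any other $x$, with $\mathbb E_x$ defined by tilting the weight by $e^{-U(x)}$.

Let $k_t(x)=(|x|^{-1}-t^{-1})_+$, so that $\int k_t=2\pi t^2/3$. Average (4.2) over the sphere of radius $t<L/2$ about $x$. This shows that $u$ is subharmonic, and that
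$$\frac1{4\pi}(k_t*\Delta u)(x)\ge\mathbb E_x\sum_{j\ge2}k_t(x-x_j).\tag{4.3}$$
This step is the isotropic averaging used by Thoma [17].

As a function of $s\in\mathbb R$, $u$ is therefore convex, with $u'(-\infty)=0$ and $u'(+\infty)=2(N-1)/L$. Hence $|(\log n)'|\le C$ on $[0,D]$. Since $\int_0^Dn=\xi$, it follows that $n\le C$.

Set $n=0$ outside $[0,D]$. Let $h=-g*\rho$, so that $h''=2n$, $h'(0)=0$ and $h'(D)=2\xi$. The deviation from mean field theory is measured by
$$m=u-h,\qquad m'(-\infty)=0,\qquad m'(+\infty)=-2/L.\tag{4.4}$$
We will estimate $m$ in terms of
$$M=\max_{0\le s\le D}n(s)e^{-s/8}.$$
From $n\le C$ and $\int n=\xi$ we have $cR^{-1/8}\le M\le C$.

**Lemma 3.** *For almost every $s\in[0,D]$,*
$$-CM^{7/8}\le m'(s)\le CM^{7/8}e^{-s/64}.$$

**Proof.** Let $I=(s_0,s_0')\subset[0,D]$ have length at most one, and put $r_0=ae^{s_0}$. We claim that the measure $u''$ satisfies
$$u''(I)\ge2\int_In-C\,n(s_0)^{7/8}r_0^{-1/8}.\tag{4.5}$$

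Let $\eta\le1/10$, $t=\eta^2r_0$ and $\delta=\eta t$. Let $\kappa$ be obtained from $k_{t-2\delta}$ by convolving twice with the uniform probability measure on the sphere of radius $\delta$. By Newton's theorem, $0\le\kappa\le k_t$ and $\kappa(0)\le1/\delta$. Also, $\kappa$ is positive definite, because the Fourier transform of each $k_t$ is
$$4\pi|p|^{-2}\Big(1-\frac{\sin t|p|}{t|p|}\Big)\ge0 .$$

Take an open subinterval $I_1\subset I$ of length $\eta$. Let $S$ be the corresponding shell, and let $S'$ consist of the points of $S$ farther than $t$ from its boundary. Multiply (4.3) by $\rho$ and integrate over $S'$. Since $\Delta u(S)=2\pi Lu''(I_1)$, we obtain
$$\frac{\pi t^2L}3\,u''(I_1)\max_S\rho\ \ge\ \mathbb E\sum_{\substack{i\ne j\\x_i,x_j\in S'}}\kappa(x_i-x_j)\ \ge\ \iint_{S'\times S'}\kappa(x-y)\rho(x)\rho(y)-\frac1\delta\int_S\rho .$$

On $S$, the density $\rho$ is constant up to a factor $1+O(\eta)$. The points within $2t$ of the boundary make up a fraction $O(\eta)$ of $S$. So the double integral is at least $(1-C\eta)\frac{2\pi}3t^2|S|(\max_S\rho)^2$. Since $|S|\le CL\eta r_0^2$, it follows that
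$$u''(I_1)\ge2\int_{I_1}n-C\eta\big(\eta\,n(s_0)+\eta^{-7}r_0^{-1}\big).$$

Fill $I$ with disjoint intervals of this kind, up to a remainder of length less than $\eta$. Since $u''\ge0$, we get
$$u''(I)\ge2\int_In-C\big(\eta\,n(s_0)+\eta^{-7}r_0^{-1}\big).$$
The choice $\eta=(n(s_0)r_0)^{-1/8}$ gives (4.5). If this value exceeds $1/10$, then (4.5) follows directly from $u''\ge0$.

The error in (4.5) is at most $CM^{7/8}e^{-s_0/64}$. Outside $(0,D)$ we have $m''=u''\ge0$. Summing over consecutive intervals to the left or to the right of $s$, and using (4.4), proves the lemma. $\square$

**Lemma 4.** *With $m_*=\min_{[0,D]}m$, we have $\int_0^Dn\,(m-m_*)\,ds\le CM^{4/3}$.*

**Proof.** Write $\langle\sigma,\sigma'\rangle=\iint g(x-y)\,d\sigma(x)\,d\sigma'(y)$. Integrating (4.2) against $\rho(x)dx$ and substituting $u=m+h$ gives
$$Nm(y)\ge\int\rho\,m+\Big(\mathbb E\sum_{i\ne j}g(x_i-x_j)-\langle\rho,\rho\rangle\Big)+(g*\rho)(y).\tag{4.6}$$
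For $y$ in the closed cell, the last term is at least $-C$, by (4.1).

We bound the term in parentheses by Onsager's smearing argument [12], with a radius that depends on position, as in Lieb and Oxford [8]. Let $\omega_x$ be the uniform probability measure on the sphere of radius $\delta(x)=M^{-1/3}r^{1/2}$ about $x$. Since $M\ge cR^{-1/8}$, we have $\delta<L/4$ for large $R$.

By superharmonicity, $g(x_i-x_j)\ge\langle\omega_{x_i},\omega_{x_j}\rangle$. By Newton's theorem and (4.1),
$$\langle\omega_x,\rho\rangle=(g*\rho)(x)-(k_{\delta(x)}*\rho)(x),\qquad\langle\omega_x,\omega_x\rangle\le\frac1{\delta(x)}+\frac CL .$$
The neutral charge $\sum_i\omega_{x_i}-\rho$ has nonnegative energy. Expanding this energy gives
$$\mathbb E\sum_{i\ne j}g(x_i-x_j)-\langle\rho,\rho\rangle\ge-\int\rho(x)\Big(\frac1{\delta(x)}+2(k_{\delta(x)}*\rho)(x)\Big)dx-C .$$

We have $\rho\le CMr^{-15/8}$. The average of $r^{-15/8}$ over any ball is at most a constant times its value at the center. Hence $k_\delta*\rho\le C\delta^2Mr^{-15/8}$, and the last integral is at most
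$$CLM^{4/3}\int_a^\infty\big(r^{-11/8}+r^{-7/4}\big)dr .$$
Since $LM^{4/3}\ge c$, the lemma follows by dividing (4.6) by $L$ and choosing $y$ with $m(y)=m_*$. $\square$

We now give the proof of Theorem 4. Let $s_*$ be a point at which the maximum defining $M$ is attained. Since $n\le C$, we have $s_*\le8\log(C/M)$. On a unit subinterval of $[0,D]$ containing $s_*$, we have $n\ge cM$. On the same interval, Lemma 3 gives
$$m\ge m(0)-CM^{7/8}(1+s_*)\ge m(0)-CM^{1/3}.$$
Thus Lemma 4 gives $m(0)-m_*\le CM^{1/3}$. By Lemma 3 again, $m\le m(0)+CM^{7/8}$ on $[0,D]$. Therefore
$$\operatorname{osc}_{[0,D]}m\le CM^{1/3}.\tag{4.7}$$

The function $v=\log n-m$ differs from $h+(2-2\xi)s$ by a constant. So $v''=2n$, and $v$ satisfies the same boundary conditions as $w=\log n_{PB}$ in (1.6). Thus $(v-w)'$ vanishes at both endpoints.

At a maximum of $v-w$ we therefore have $n\le n_{PB}$, that is, $v-w\le-m$. At a minimum we have the reverse inequality. It follows that $-\max m\le v-w\le-\min m$ on $[0,D]$. By (4.7),
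$$\Big|\log\frac n{n_{PB}}\Big|\le CM^{1/3}.\tag{4.8}$$
In particular, $n\le Cn_{PB}$.

It remains to bound $M$. We do this with a blow-up barrier, in the manner of Keller [5] and Osserman [14]. Put
$$\zeta=(\xi-1)_++\frac1D,\qquad A=\frac1{4\zeta},\qquad\beta=\frac\pi{D+A},\qquad n^*(s)=\frac{\beta^2}{\sin^2\beta(s+A)} .$$
Then $(\log n^*)''=2n^*$ on $[0,D)$, and $n^*(s)\to\infty$ as $s\to D$. Since $A\le D/4$, we have $\beta A\le\pi/5$. Hence
$$(\log n^*)'(0)=-2\beta\cot\beta A\le-2\zeta\le2-2\xi .$$
The maximum principle now gives $n_{PB}\le n^*$.

Consequently $n\le C\zeta^2$ on $[0,D/2]$. On $[D/2,D]$ we have $ne^{-s/8}\le Ce^{-D/16}\le C\zeta^2$. Thus $M\le C\zeta^2$, and the theorem follows from (4.8). $\square$

## References

[1] T. Alfrey, P. W. Berg and H. Morawetz, *The counterion distribution in solutions of rod-shaped polyelectrolytes*, J. Polymer Sci. **7** (1951), 543–547.

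[2] Y. Burak and H. Orland, *Manning condensation in two dimensions*, Phys. Rev. E **73** (2006), 010501.

[3] M. Deserno, C. Holm and S. May, *Fraction of condensed counterions around a charged rod: comparison of Poisson–Boltzmann theory and computer simulations*, Macromolecules **33** (2000), 199–206.

[4] R. M. Fuoss, A. Katchalsky and S. Lifson, *The potential of an infinite rod-like molecule and the distribution of the counter ions*, Proc. Natl. Acad. Sci. USA **37** (1951), 579–589.

[5] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. **10** (1957), 503–510.

[6] T. Kennedy, *Mean field theory for Coulomb systems*, J. Stat. Phys. **37** (1984), 529–559.

[7] M. Le Bret and B. H. Zimm, *Distribution of counterions around a cylindrical polyelectrolyte and Manning's condensation theory*, Biopolymers **23** (1984), 287–312.

[8] E. H. Lieb and S. Oxford, *Improved lower bound on the indirect Coulomb energy*, Int. J. Quantum Chem. **19** (1981), 427–439.

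[9] J. P. Mallarino and G. Téllez, *Counter-ion density profile around a charged disk: from the weak to the strong association regime*, arXiv:1502.05291.

[10] G. S. Manning, *Limiting laws and counterion condensation in polyelectrolyte solutions I. Colligative properties*, J. Chem. Phys. **51** (1969), 924–933.

[11] A. Naji and R. R. Netz, *Counterions at charged cylinders: criticality and universality beyond mean-field theory*, Phys. Rev. Lett. **95** (2005), 185703.

[12] L. Onsager, *Electrostatic interaction of molecules*, J. Phys. Chem. **43** (1939), 189–196.

[13] F. Oosawa, *Polyelectrolytes*, Marcel Dekker, New York, 1971.

[14] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. **7** (1957), 1641–1647.

[15] G. V. Ramanathan and C. P. Woodbury, *Statistical mechanics of electrolytes and polyelectrolytes. II. Counterion condensation on a line charge*, J. Chem. Phys. **77** (1982), 4133–4140.

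[16] N. Rougerie and S. Serfaty, *Higher-dimensional Coulomb gases and renormalized energy functionals*, Comm. Pure Appl. Math. **69** (2016), 519–605.

[17] E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.

[18] C. A. Tracy and H. Widom, *On exact solutions to the cylindrical Poisson–Boltzmann equation with applications to polyelectrolytes*, Physica A **244** (1997), 402–413.

[19] J. L. Vázquez, *On a semilinear equation in $\mathbb R^2$ involving bounded measures*, Proc. Roy. Soc. Edinburgh Sect. A **95** (1983), 181–202.
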